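\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\newcommand{\F}{\mathscr{F}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cm}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defthm}{Definition/Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{The $(q,t)$-Gaussian von Neumann Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the von Neumann algebra generated by the field operators on Blitvi\'c's $(q,t)$-Fock space $\F_{q,t}(\H)$ for all admissible parameters $|q|\leq t$ with $t\neq1$. As soon as $\dim\H\geq2$, it is the algebra of all bounded operators. In particular, the vacuum state, which is a trace for $t=1$, is pure for every other value of $t$.

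Two field operators suffice to recover the number operator, and a single one suffices when $t>1$ and $q\neq-t$. This also identifies the algebra generated by the fields over a subspace of $\H$. For $t<1$ and $\dim\H\geq2$, the field operators generate the same $C^\ast$-algebra as the creation and annihilation operators, namely the compact operators when $\H$ is finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}
A Fock space over a real Hilbert space $\H$ carries two natural operator algebras. One is generated by the creation and annihilation operators $a(h)^\ast$ and $a(h)$. The other is generated by the \emph{field operators} $s(h)=a(h)+a(h)^\ast$, which are the Gaussian random variables of the theory. On the $q$-Fock space of Bo\.zejko and Speicher \cite{BS}, the second algebra is much smaller than the first. The vacuum state is a trace on it \cite{BKS}, and for $|q|<1$ and $\dim\H\geq2$ it is a factor of type $\mathrm{II}_1$ \cite{RicardQ}.

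In \cite{Blitvic}, Blitvi\'c constructed the \emph{$(q,t)$-Fock space} $\F_{q,t}(\H)$, on which
\begin{equation}
a(f)a(g)^\ast-q\,a(g)^\ast a(f)=\langle f,g\rangle\,t^N,\label{CR}
\end{equation}
where $N$ is the number operator. The moments of the field operators count pair partitions with a weight $q$ for each crossing and a weight $t$ for each nesting. When $\dim\H\geq2$, the underlying form is positive exactly for $|q|\leq t$. Two results about the generated algebras are proved in \cite{Blitvic}. First, for $q=0<t\leq1$, the creation and annihilation operators generate the algebra $\B(\F_{0,t}(\H))$ of all bounded operators (Definition/Theorem~4 and Lemma~12 there). Second, for $t<1$ and $\dim\H\geq2$, the vacuum state is not a trace on the von Neumann algebra generated by the field operators (Proposition~1 there). The latter algebra is not identified in \cite{Blitvic}, and we are not aware of later work that determines its type or decides whether it is a factor.

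The present paper identifies this algebra. For $t\neq1$, the generation theorem of \cite{Blitvic} holds with the field operators alone, and it holds for all admissible parameters. These include the boundary $|q|=t$ and the range $t>1$, where the fields are in general unbounded. The main results are as follows. Throughout, $\H$ is a nonzero real separable Hilbert space, $t>0$ and $|q|\leq t$.

\begin{defthm}\label{thm1}
The \emph{$(q,t)$-Gaussian von Neumann algebra} $\Gamma_{q,t}(\H)$ is the smallest von Neumann algebra on $\F_{q,t}(\H)$ with which the closures of all the operators $s(h)$, $h\in\H$, are affiliated. If $\dim\H\geq2$, then
$$\Gamma_{q,t}(\H)=\B(\F_{q,t}(\H))\quad\text{if and only if}\quad t\neq1.$$
If $\dim\H=1$, the same equality holds if and only if $t>1$ and $q\neq-t$.
\end{defthm}

For $t<1$ the fields are bounded, and $\Gamma_{q,t}(\H)$ is their double commutant, as in \cite{Blitvic}. Thus, for $t\neq1$ and $\dim\H\geq2$, the algebra is a factor of type I, and the vacuum state on it is pure and not faithful.

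The next result describes a part of the process, such as the past of the $(q,t)$-Brownian motion, inside the whole Fock space.

\begin{defthm}\label{thm2}
For a closed subspace $\K\subseteq\H$, let $\Gamma_{q,t}(\K,\H)$ be the smallest von Neumann algebra on $\F_{q,t}(\H)$ with which the closures of the $s(h)$, $h\in\K$, are affiliated. Let $E_m$ be the space of $m$-particle vectors annihilated by all $a(h)$, $h\in\K$. Suppose that $t\neq1$ and $\dim\K\geq2$, or that $t>1$, $q\neq-t$ and $\dim\K=1$. Then $N$ is affiliated with $\Gamma_{q,t}(\K,\H)$. Moreover, under the identification $\F_{q,t}(\H)=\bigoplus_{m\geq0}\F_{q,t}(\K)\otimes E_m$ of Lemma~\ref{lemdecomp},
$$\Gamma_{q,t}(\K,\H)=\bigoplus_{m\geq0}\B(\F_{q,t}(\K))\otimes1_{E_m}.$$
\end{defthm}

For $t<1$, the creation operators can even be approximated in norm by polynomials in the fields.

\begin{defthm}\label{thm3}
For $t<1$, let $\mathscr A_{q,t}(\K,\H)$ be the $C^\ast$-algebra on $\F_{q,t}(\H)$ generated by $\{s(h)\}_{h\in\K}$, with no unit adjoined. If $\dim\K\geq2$, then $\mathscr A_{q,t}(\K,\H)$ is also the $C^\ast$-algebra generated by $\{a(h)\}_{h\in\K}$. If $\dim\H\geq2$, then $\mathscr A_{q,t}(\H,\H)$ contains the algebra of compact operators, with equality exactly when $\dim\H<\infty$.
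\end{defthm}

\subsection{Weighted Fock Spaces}
The $(q,t)$-Fock space is obtained from the $(q/t)$-Fock space by multiplying the inner product on the $n$-particle space by $t^{\binom n2}$. It thus belongs to the weighted family of Bo\.zejko and Yoshida \cite{BY}. The closest earlier results concern other weights on the full Fock space. For the weights $\lambda^{n-1}$, $n\geq 1$, with $\lambda\neq1$, Wysocza\'nski \cite{Wys} showed that infinitely many field operators generate a factor of type $\mathrm I_\infty$. For the same weights and $2\leq d<\infty$ generators, Ricard \cite{RicardT} showed that the algebra is the free group factor $L(\mathbb F_d)$ when $\frac d{d+\sqrt d}\leq\lambda\leq\frac d{d-\sqrt d}$, and is $L(\mathbb F_d)\oplus\B(\ell^2)$ otherwise. Crismale, Lu and Ricard \cite{CLR} recently obtained a $\mathrm{II}_1$ factor from weights whose successive ratios have period two, with infinitely many generators.

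When $\dim\H=\infty$ and $t<1$, Definition/Theorem~\ref{thm1} follows quickly from a device used in \cite[Section~5]{CLR}: along an orthonormal sequence, $s(e_i)^2$ converges weakly to $t^N$. The difficulty lies in finite dimension. Ricard's theorem shows that irreducibility can fail there even when the algebra contains a projection of rank one.

\subsection{Recovering the Number Operator}
A single field operator is a direct sum of copies of the dilates $t^{m/2}J$ of one Jacobi matrix $J$. For $t<1$, one might try to separate these dilates by their spectra, but the spectra can overlap heavily. At $q=t^2$, for instance, $J$ is a multiple of the Jacobi matrix of the discrete $t$-Hermite~I polynomials \cite[Section~14.28]{KLS}. Its eigenvalues are $\pm t^j/\sqrt{1-t}$, $j\geq0$, so that the spectrum of $tJ$ is contained in that of $J$.

We use instead the high powers of the circular element $Z=(s(e_1)+\ii s(e_2))/\sqrt2$. Let $T$ be a non-scalar operator that commutes with the fields and with the rotations of the plane. After subtracting a scalar from $T$, we show that $\|TZ^n\Omega\|/\|Z^n\Omega\|$ decays at an exact geometric rate. We then evaluate certain matrix coefficients of $T^\ast T$ in two ways. Their asymptotics are geometric, while an exact cancellation makes them $O(t^{n^2/2})$, a contradiction. This argument uses one substantial outside result, the injectivity of polynomials in $q$-Gaussians \cite{MS,MSW}. For $t>1$, a direct comparison of growth rates suffices.

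\section{Combinatorial Preliminaries}
For $-1<x\leq1$, write $[n]_x=1+x+\dots+x^{n-1}$ and $[n]_x!=[1]_x\cdots[n]_x$. Let $\binom nj_x=[n]_x!/([j]_x!\,[n-j]_x!)$ for $0\leq j\leq n$, with the value $0$ for other $j$. We use the convention $0^0=1$. These coefficients satisfy
\begin{equation}
\binom{n+1}j_x=\binom nj_x+x^{n+1-j}\binom n{j-1}_x.\label{pascal}
\end{equation}
For $|x|<1$, put $(x;x)_n=\prod_{j=1}^n(1-x^j)$. The products $\prod_{j\geq1}(1\pm|x|^j)$ converge to positive numbers, so there is a constant $C$, depending only on $x$, such that
\begin{equation}
C^{-1}\leq(x;x)_n\leq C,\qquad C^{-1}\leq\binom nj_x\leq C\qquad(0\leq j\leq n).\label{binbound}
\end{equation}
We also need Euler's identity \cite[Section~1.3]{GR}, valid for $|x|<1$ and $z\in\C$:
\begin{equation}
\sum_{i\geq0}\frac{(-1)^ix^{i(i-1)/2}}{(x;x)_i}\,z^i=\prod_{j\geq0}(1-zx^j).\label{euler}
\end{equation}
In what follows, $C$ denotes a positive constant that may change from line to line. It never depends on the integer indices in the formula where it appears.

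\section{The $(q,t)$-Fock Space}
We recall the construction of \cite[Section~3]{Blitvic}. Put $r=q/t\in[-1,1]$, and take inner products to be linear in the second variable. On $\H_\C^{\otimes n}$, define
$$\langle g_1\otimes\dots\otimes g_n,h_1\otimes\dots\otimes h_n\rangle_{q,t}=t^{\binom n2}\sum_{\pi\in S_n}r^{\mathrm{inv}(\pi)}\prod_{i=1}^n\langle g_i,h_{\pi(i)}\rangle.$$
This form is positive semi-definite \cite{BS}. Let $\F_n$ be the Hilbert space obtained by separation and completion, with $\F_0=\C\Omega$. Then $\F_{q,t}(\H)=\bigoplus_n\F_n$. We write $P_n$ for the projection onto $\F_n$, $N=\sum_nnP_n$ for the number operator, and $\F_\fin$ for the algebraic sum of the $\F_n$.

For $f\in\H_\C$, the creation operator is $a(f)^\ast\xi=f\otimes\xi$, and its adjoint is given by $a(f)\Omega=0$ and
\begin{equation}
a(f)\,h_1\otimes\dots\otimes h_n=\sum_{i=1}^nq^{i-1}t^{n-i}\langle f,h_i\rangle\,h_1\otimes\dots\otimes\breve h_i\otimes\dots\otimes h_n,\label{annih}
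\end{equation}
where $\breve h_i$ is omitted. Multiplying $\F_n$ by $t^{n(n-1)/4}$ identifies $\F_{q,t}(\H)$ unitarily with the $r$-Fock space. Under this identification,
\begin{equation}
a(f)^\ast=c(f)^\ast\,t^{N/2},\label{acrel}
\end{equation}
where the $c(f)^\ast$ are the creation operators of \cite{BS}. These satisfy $c(f)c(g)^\ast-r\,c(g)^\ast c(f)=\langle f,g\rangle$ and $\|c(f)^\ast P_n\|^2\leq(n+1)\|f\|^2$. Hence
\begin{equation}
\|a(f)^\ast P_n\|^2\leq(n+1)\,t^n\|f\|^2.\label{levelbound}
\end{equation}
All these operators are defined on $\F_\fin$, where \eqref{CR} holds.

For $h\in\H$, the operator $s(h)=a(h)+a(h)^\ast$ is symmetric on $\F_\fin$, and we denote its closure by $\bar s(h)$. The commutant of $\Gamma_{q,t}(\K,\H)$ consists of the bounded operators $T$ such that
$$T\bar s(h)\subseteq\bar s(h)T\quad\text{and}\quad T^\ast\bar s(h)\subseteq\bar s(h)T^\ast\qquad(h\in\K).$$
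The vector $s(h_1)\cdots s(h_n)\Omega$ equals $h_1\otimes\dots\otimes h_n$ plus tensors of lower degree. So $\Omega$ is cyclic for the polynomials in the fields, and an operator $T\in\Gamma_{q,t}(\H)'$ with $T\Omega=\lambda\Omega$ is the scalar $\lambda$.

The following decomposition is of a standard kind; compare \cite[Proposition~2.1]{RicardT}.

\begin{lem}\label{lemdecomp}
Let $\K\subseteq\H$ be a closed subspace and let $E_m=\F_m\cap\bigcap_{h\in\K}\ker a(h)$. The formula
$$(h_1\otimes\dots\otimes h_j)\otimes\kappa\longmapsto t^{-mj/2}\,a(h_1)^\ast\cdots a(h_j)^\ast\kappa\qquad(h_i\in\K_\C,\ \kappa\in E_m)$$
defines a unitary from $\bigoplus_{m\geq0}\F_{q,t}(\K)\otimes E_m$ onto $\F_{q,t}(\H)$. On the $m$-th summand, $N$ acts as $(N+m)\otimes1$, and $a(h)^\ast$ acts as $t^{m/2}a(h)^\ast\otimes1$ for $h\in\K$.
\end{lem}
\begin{proof}
For $f\in\K_\C$ and $\kappa\in E_m$, repeated use of \eqref{CR} gives
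$$a(f)\,a(h_1)^\ast\cdots a(h_j)^\ast\kappa=t^m\sum_{i=1}^jq^{i-1}t^{j-i}\langle f,h_i\rangle\Big(\prod_{l\neq i}a(h_l)^\ast\Big)\kappa,$$
with the product taken in increasing order of $l$. Up to the factor $t^m$, this is \eqref{annih}. By induction on $j$, the map therefore preserves inner products. The orthogonal complement of $E_n$ in $\F_n$ is the closed span of the spaces $a(h)^\ast\F_{n-1}$, $h\in\K$, so induction on $n$ shows that the map is onto. The last two assertions follow from the formula.
\end{proof}

The same proof applies with $\K_\C$ replaced by the line $\C f$, for any unit vector $f\in\H_\C$. Suppose that $r\neq-1$, and put
$$w_j=t^{(j-1)/2}\sqrt{[j]_r},\qquad w_0=0.$$
Choose an orthonormal basis of each space $\F_m\cap\ker a(f)$. Each basis vector $\delta_0$ starts a \emph{chain} of unit vectors $\delta_j\in\F_{m+j}$, determined by
\begin{equation}
a(f)^\ast\delta_j=t^{m/2}w_{j+1}\,\delta_{j+1},\qquad a(f)\delta_j=t^{m/2}w_j\,\delta_{j-1}.\label{chain}
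\end{equation}
Together, the chains form an orthonormal basis of $\F_{q,t}(\H)$.

\section{Case $t<1$: Two Field Operators}
\label{secsmall}
In this section $\H=\R^2$, with orthonormal basis $e_1,e_2$, and $s_i=s(e_i)$. We prove the following.

\begin{prop}\label{propplane}
If $|q|\leq t<1$, or if $q=-t$ and $t>1$, then $s_1$ and $s_2$ act irreducibly on $\F_{q,t}(\R^2)$.
\end{prop}

The case $q=-t$ is immediate. The space then has the basis $\Omega$, $e_1$, $e_2$, $e_1\otimes e_2$, and $s_1^2s_2^2=t^N$. Since $t\neq1$, an operator in the commutant preserves $\C\Omega$ and is thus a scalar. For the rest of the section, assume that $-t<q\leq t<1$.

\subsection{Reduction to rotation-invariant operators}
Put $u=(e_1+\ii e_2)/\sqrt2$ and $v=(e_1-\ii e_2)/\sqrt2$, and let
$$Z=\frac{s_1+\ii s_2}{\sqrt2}=a(u)^\ast+a(v).$$
By \eqref{levelbound}, $Z$ is compact. Two words in $u$ and $v$ are orthogonal unless they contain each letter equally often. We may therefore define self-adjoint operators $M$ and $Q$ by letting $M$ count the letters $v$ and putting $Q=N-2M$. The operator $Z$ raises $Q$ by one. Let $\Cm=\{Z,Z^\ast\}'=\{s_1,s_2\}'$, and let $\Cm_0$ be the von Neumann subalgebra of those elements that commute with the spectral projections of $Q$.

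\begin{lem}\label{lemrotation}
If $\Cm_0=\C1$, then $\Cm=\C1$.
\end{lem}
\begin{proof}
Conjugation by $e^{\ii\theta Q}$ preserves $\Cm$. Hence the Fourier coefficients
$$T_m=\frac1{2\pi}\int_0^{2\pi}e^{-\ii m\theta}\,e^{\ii\theta Q}\,T\,e^{-\ii\theta Q}\,d\theta$$
of any $T\in\Cm$ belong to $\Cm$. The operator $T_m$ shifts $Q$ by $m$, so $T_m^\ast T_m\in\Cm_0$ and $T_m$ is a multiple of an isometry. An eigenspace of $Z^\ast Z$ for a nonzero eigenvalue is finite-dimensional and invariant under both $T_m$ and $e^{\ii\theta Q}$. If $m\neq0$, then $T_m$ is nilpotent on this space, which forces $T_m=0$. Thus $T=T_0\in\Cm_0$.
\end{proof}

\begin{lem}\label{lemboson}
If $q=t<1$, then $\Cm_0=\C1$.
\end{lem}
\begin{proof}
Here $r=1$. By \eqref{acrel}, there is an orthonormal basis $\{\epsilon_{i,j}\}_{i,j\geq0}$, with $\epsilon_{0,0}=\Omega$ and $Q\epsilon_{i,j}=(i-j)\epsilon_{i,j}$, such that
$$a(u)^\ast\epsilon_{i,j}=t^{(i+j)/2}\sqrt{i+1}\,\epsilon_{i+1,j},\qquad a(v)^\ast\epsilon_{i,j}=t^{(i+j)/2}\sqrt{j+1}\,\epsilon_{i,j+1}.$$
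The two creation operators commute, so
$$[Z,Z^\ast]=[a(u)^\ast,a(u)]-[a(v)^\ast,a(v)]=(1-t)\,t^{N-1}Q.$$
This operator has simple eigenvalues on the eigenspace $Q=1$. Hence any $T\in\Cm_0$ satisfies $Tu=\lambda u$ for some scalar $\lambda$. Since $u=Z\Omega$, the vector $(T-\lambda)\Omega=\sum_j\xi_j\epsilon_{j,j}$ lies in $\ker Z$. This means that $\xi_{j+1}=-t^{-1/2}\xi_j$ for all $j$. As $t<1$ and the $\xi_j$ are square summable, they all vanish, and $T=\lambda$.
\end{proof}

\subsection{Powers of the circular element}
From now on, $|q|<t<1$, so that $|r|<1$. Put $U=\sqrt{1-r}\,c(u)^\ast$ and $V=\sqrt{1-r}\,c(v)^\ast$. By \eqref{chain}, each of $U$ and $V$ is a direct sum of weighted shifts with weights $\sqrt{1-r^j}$, $j\geq1$. Thus \eqref{binbound} gives
\begin{equation}
C^{-1}\|\eta\|\leq\|U^n\eta\|\leq C\|\eta\|,\qquad\|V^n\|\leq C\qquad(n\geq0).\label{powerbound}
\end{equation}
The commutation relations for the $c(f)$ give, for $j\geq1$,
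\begin{equation}
\begin{gathered}
U^\ast U^j=(1-r^j)U^{j-1}+r^jU^jU^\ast,\qquad V^\ast V=1-r+rVV^\ast,\\
V^\ast U^j=r^jU^jV^\ast,\qquad U^\ast V=rVU^\ast.
\end{gathered}\label{UV}
\end{equation}
The operator $U$ commutes with $M$, while $V$ raises $M$ by one. By \eqref{acrel},
\begin{equation}
\sqrt{1-r}\,Z=(U+t^{-1/2}V^\ast)\,t^{N/2}=t^{-1/4}\,t^{N/4}(U+V^\ast)\,t^{N/4}.\label{Zform}
\end{equation}
Define the bounded operator
$$X=(U+t^{-1/2}V^\ast)\,t^M=t^M(U+t^{1/2}V^\ast).$$
On the eigenspace $Q=n$, it equals $\sqrt{1-r}\,t^{-n/2}Z$. Consequently, every element of $\Cm_0$ commutes with $X$ and $X^\ast$.

We use the following result of Miyagawa and Speicher \cite[Corollary~1.2(1)]{MS}. They construct conjugate variables for the $r$-Gaussians, from which the statement follows by the theorem of Mai, Speicher and Weber on zero divisors \cite[Theorem~3.1]{MSW}.

\begin{thm*}[\cite{MS,MSW}]
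Let $|r|<1$, and let $x_i=c(e_i)+c(e_i)^\ast$, $1\leq i\leq d$, be the field operators on the $r$-Fock space over $\R^d$. For every nonzero non-commutative polynomial $p$, the operator $p(x_1,\dots,x_d)$ has trivial kernel.
\end{thm*}

Since $U+V^\ast$ is a nonzero multiple of $x_1+\ii x_2$, it follows from \eqref{Zform} that $Z$ is injective. Hence $X$ is injective as well.

\begin{lem}\label{lempowers}
Let $\Pi_0=1$ and $\Pi_{n+1}=(U+t^{n+1/2}V^\ast)\Pi_n$. Then $X^n=t^{nM}\Pi_n$ and
\begin{equation}
\Pi_n=\sum_{j=0}^n\binom nj_q\,t^{j^2/2}\,U^{n-j}V^{\ast j}.\label{Pi}
\end{equation}
In particular, $\sup_n\|\Pi_n\|<\infty$. Moreover, the vectors $\phi_n:=U^n\Omega$ satisfy $\phi_n=\Pi_n\Omega=X^n\Omega$.
\end{lem}
\begin{proof}
The first identity follows by induction from $V^\ast t^{nM}=t^n\,t^{nM}V^\ast$. Assuming \eqref{Pi} for $n$, the coefficient of $U^{n+1-j}V^{\ast j}$ in $\Pi_{n+1}$ is
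$$\binom nj_qt^{j^2/2}+t^{n+1/2}\,r^{n+1-j}\binom n{j-1}_qt^{(j-1)^2/2}=\binom{n+1}j_qt^{j^2/2},$$
by \eqref{UV}, \eqref{pascal} and $q=rt$. The bound follows from \eqref{binbound} and \eqref{powerbound}. The last assertion holds because $V^\ast\Omega=0$ and $M\phi_n=0$.
\end{proof}

The next lemma isolates the leading term of $X^n\xi$. Here and below, $o(1)$ denotes a vector or scalar that tends to zero in norm.

\begin{lem}\label{lemleading}
Let $\xi\in\ker Q$ with $\xi\notin\C\Omega$. There exist $\lambda\in\C$, an integer $k\geq1$ and a bounded sequence of vectors $\theta_n$ with $M\theta_n=k\theta_n$, such that
$$X^n(\xi-\lambda\Omega)=t^{kn}\big(\theta_n+o(1)\big),\qquad\liminf_{n\to\infty}\|\theta_n\|>0,$$
and
\begin{equation}
U\theta_n=\theta_{n+1}+o(1),\qquad U^\ast\theta_n=\theta_{n-1}+o(1),\qquad V^\ast\theta_n=o(1).\label{theta}
\end{equation}
\end{lem}
\begin{proof}
Let $R_l$ be the projection onto the eigenspace $M=l$. It commutes with $U$, and $R_lV^\ast=V^\ast R_{l+1}$. The vector $R_0\Pi_n\xi$ has $Q=n$ and $M=0$, so it equals $\lambda_n\phi_n$ for some scalar $\lambda_n$. The recursion for $\Pi_n$ and \eqref{powerbound} give $\lambda_{n+1}-\lambda_n=O(t^n)$. Let $\lambda=\lim\lambda_n$ and $\chi_n=\Pi_n(\xi-\lambda\Omega)$. The sequence $\chi_n$ is bounded, and $R_0\chi_n\to0$.

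Iterating the recursion gives
\begin{equation}
\chi_{n+j}=U^j\chi_n+\sum_{i=n}^{n+j-1}t^{i+1/2}\,U^{n+j-1-i}\,V^\ast\chi_i.\label{duhamel}
\end{equation}
Thus $\chi_{n+j}=U^j\chi_n+O(t^n)$, uniformly in $j$. By \eqref{UV}, both $V^\ast U^j$ and $(U^\ast U-1)U^j$ have norm $O(|r|^j)$. Letting $n$ and $j$ tend to infinity, we obtain
\begin{equation}
V^\ast\chi_n\to0,\qquad(U^\ast U-1)\chi_n\to0.\label{chi}
\end{equation}

Call an integer $l\geq0$ \emph{null} if $\liminf_n\|R_l\chi_n\|=0$. For such an $l$, apply $R_l$ to \eqref{duhamel}, let $j\to\infty$ along a suitable subsequence, and use both inequalities for $U$ in \eqref{powerbound}. This yields
\begin{equation}
\|R_l\chi_n\|\leq C\sum_{i\geq n}t^i\,\|V^\ast R_{l+1}\chi_i\|\qquad(n\geq0),\label{null}
\end{equation}
with $C$ independent of $l$ and $n$.

Suppose that every $l$ is null. The finite numbers $\varepsilon_n=\sup_{l\geq0,\,i\geq n}\|R_l\chi_i\|$ then satisfy $\varepsilon_n\leq Ct^n\varepsilon_n$. So $\chi_n=0$ for large $n$, and therefore $X^n(\xi-\lambda\Omega)=0$. This contradicts the injectivity of $X$.

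Let $k$ be the least integer that is not null. Then $k\geq1$. By \eqref{chi} and \eqref{null}, $\|R_{k-1}\chi_n\|=o(t^n)$. Using \eqref{null} repeatedly, we get $\|R_{k-j}\chi_n\|=o(t^{jn})$ for $1\leq j\leq k$. In the expansion
$$X^n(\xi-\lambda\Omega)=\sum_{l\geq0}t^{ln}R_l\chi_n,$$
the terms with $l<k$ are therefore $o(t^{kn})$, and those with $l>k$ add up to $O(t^{(k+1)n})$. Take $\theta_n=R_k\chi_n$. The relations \eqref{theta} follow from $\chi_{n+1}=U\chi_n+O(t^n)$ and \eqref{chi}.
\end{proof}

\subsection{Test vectors}
For $i,m\geq0$, let $\psi_{i,m}=U^iV\phi_m$. Define
$$y_n=\sum_{i=0}^{n+1}\gamma_{n,i}\,\psi_{i,n+1-i},\qquad\gamma_{n,i}=(-1)^i\,r^{i(i+1)/2}\binom{n+1}i_r.$$
By \eqref{binbound} and \eqref{powerbound}, the sequence $y_n$ is bounded.

\begin{lem}\label{lemtest}
For every $S\in\Cm_0$ and $L\in\{0,1\}$,
$$\langle U^Ly_n,\,S\phi_{n+L}\rangle=O(t^{n^2/2}).$$
\end{lem}
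\begin{proof}
By \eqref{UV},
$$U^\ast\psi_{i,m}=(1-r^i)\,\psi_{i-1,m}+r^{i+1}(1-r^m)\,\psi_{i,m-1},$$
where a term with a negative index has coefficient zero. For $0\leq i\leq n$, the coefficient of $\psi_{i,n-i}$ in $U^\ast y_n$ is thus
$$(1-r^{i+1})\,\gamma_{n,i+1}+r^{i+1}(1-r^{n+1-i})\,\gamma_{n,i}=0.$$
Hence $U^\ast y_n=0$, and $U^{\ast p}U^Ly_n=0$ for all $p>L$. Now $S\phi_{n+L}=X^{n+L}S\Omega$, and $U^Ly_n$ lies in the eigenspace $M=1$. Lemma~\ref{lempowers} gives
$$\langle U^Ly_n,S\phi_{n+L}\rangle=t^{n+L}\sum_{j=0}^{n+L}\binom{n+L}j_qt^{j^2/2}\,\big\langle U^{\ast(n+L-j)}U^Ly_n,\,V^{\ast j}S\Omega\big\rangle.$$
Only the terms with $j\geq n$ survive, and these are $O(t^{n^2/2})$.
\end{proof}

\begin{lem}\label{leminterior}
If $|q|<t<1$, then $\Cm_0=\C1$.
\end{lem}
\begin{proof}
Suppose that $T\in\Cm_0$ is not a scalar. Then $\xi=T\Omega$ satisfies the hypotheses of Lemma~\ref{lemleading}. Replace $T$ by $T-\lambda$, and put $\tau=t^k<1$. We then have
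$$\eta_n:=T\phi_n=X^nT\Omega=\tau^n\big(\theta_n+o(1)\big).$$

We first find the asymptotics of $T\psi_{i,m}$. Since $X^\ast=t^M(U^\ast+t^{-1/2}V)$, the relations \eqref{UV} give
$$X^\ast\phi_m=(1-r^m)\phi_{m-1}+t^{1/2}\psi_{0,m},\qquad X\psi_{i,m}=t\,\psi_{i+1,m}+t^{1/2}(1-r)r^i\phi_{m+i}.$$
Applying $T$, we obtain
\begin{equation}
\begin{aligned}
t^{1/2}\,T\psi_{0,m}&=X^\ast\eta_m-(1-r^m)\,\eta_{m-1},\\
t\,T\psi_{i+1,m}&=X\,T\psi_{i,m}-t^{1/2}(1-r)r^i\,\eta_{m+i}.
\end{aligned}\label{rec}
\end{equation}
As $X$ is bounded and $\|\eta_m\|\leq C\tau^m$, induction on $i$ shows that
\begin{equation}
\|T\psi_{i,m}\|\leq C^{i+1}\tau^m\qquad(i,m\geq0).\label{dom}
\end{equation}
For fixed $i$ and $m\to\infty$, it follows from \eqref{UV}, \eqref{theta} and $M\theta_m=k\theta_m$ that
\begin{align*}
X\theta_m&=\tau\,\theta_{m+1}+o(1),\\
X^\ast\theta_m&=\tau\big(\theta_{m-1}+t^{1/2}V\theta_m\big)+o(1),\\
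XU^iV\theta_m&=\tau\big(t\,U^{i+1}V\theta_m+t^{1/2}(1-r)r^i\theta_{m+i}\big)+o(1).
\end{align*}
Define real numbers $b_i$ by
\begin{equation}
b_0=1,\qquad t\,b_{i+1}=b_i+(t-q)\,r^i.\label{b}
\end{equation}
We claim that, for fixed $i$ and $m\to\infty$,
\begin{equation}
T\psi_{i,m}=\tau^{m+i-1}\Big(\tau^2\,U^iV\theta_m+t^{-1/2}(\tau^2-1)\,b_i\,\theta_{m+i-1}+o(1)\Big).\label{asym}
\end{equation}
For $i=0$, this follows from the first line of \eqref{rec}. If it holds for $i$, the second line gives
$$\tau^{-(m+i)}\,t\,T\psi_{i+1,m}=t\tau^2\,U^{i+1}V\theta_m+(\tau^2-1)\big(t^{1/2}(1-r)r^i+t^{-1/2}b_i\big)\theta_{m+i}+o(1).$$
Since $t(1-r)=t-q$, this is the claim for $i+1$.

The vector $U^iV\theta_m$ lies in the eigenspace $M=k+1$, so it is orthogonal to every $\theta_n$. Thus, for fixed $i$ and $L\in\{0,1\}$, \eqref{asym} yields
\begin{equation}
\tau^{-2(n+L)}\big\langle T\psi_{i+L,\,n+1-i},\,\eta_{n+L}\big\rangle=t^{-1/2}(\tau^2-1)\,b_{i+L}\,\|\theta_{n+L}\|^2+o(1).\label{pair}
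\end{equation}
By \eqref{dom}, the left side is at most $C^{i+1}$ in modulus, uniformly in $n\geq i-1$. Also,
$$|\gamma_{n,i}|\leq C|r|^{i(i+1)/2},\qquad\lim_{n\to\infty}\gamma_{n,i}=\gamma_i:=\frac{(-1)^ir^{i(i+1)/2}}{(r;r)_i}.$$
Multiply \eqref{pair} by $\gamma_{n,i}$ and sum over $0\leq i\leq n+1$. The left side becomes
$$\tau^{-2(n+L)}\langle U^Ly_n,\,T^\ast T\phi_{n+L}\rangle,$$
which tends to zero by Lemma~\ref{lemtest}. Pass to a subsequence along which $\|\theta_{n+L}\|$ converges; its limit is positive. Since $\tau\neq1$, dominated convergence gives
$$\sum_{i\geq0}\gamma_i\,b_{i+L}=0\qquad\text{for }L=0\text{ and }L=1.$$
Combining these two equations with \eqref{b} and \eqref{euler}, we find
$$0=\sum_{i\geq0}\gamma_i\,(t\,b_{i+1}-b_i)=(t-q)\sum_{i\geq0}\gamma_i\,r^i=(t-q)\prod_{j\geq2}(1-r^j).$$
The right side is positive, which is a contradiction.
\end{proof}

Proposition~\ref{propplane} now follows from Lemmas~\ref{lemrotation}, \ref{lemboson} and~\ref{leminterior}.

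\section{Case $t>1$: One Field Operator}
In this section $t>1$ and $-t<q\leq t$, and $\H$ is arbitrary. Fix a unit vector $e\in\H$, and write $a=a(e)$ and $s=s(e)$. A \emph{chain vector} is an element of the orthonormal basis \eqref{chain} for $f=e$. The constants $C$ below depend only on $q$ and $t$.

\begin{lem}\label{lemgrowth}
Let $\beta_n=w_1\cdots w_n$. For every $\eta\in\F_k$ and $n\geq1$,
\begin{equation}
C^{-1}\,t^{nk/2}\beta_n\|\eta\|\leq\|a^{\ast n}\eta\|\leq C\,(n+1)^{k/2}\,t^{nk/2}\beta_n\|\eta\|.\label{growth}
\end{equation}
Moreover, there is a bounded operator $G$ such that $\langle G\zeta',\bar s\zeta\rangle=\langle\zeta',\zeta\rangle$ for all $\zeta'\in\F_{q,t}(\H)$ and all $\zeta$ in the domain of $\bar s$, and such that every chain vector $\delta$ satisfies
\begin{equation}
\|s^n\delta\|\leq C^n\,\|a^{\ast n}\delta\|,\qquad\|G^n\delta\|\leq C^n\,\|a^{\ast n}\delta\|^{-1}.\label{crude}
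\end{equation}
\end{lem}
\begin{proof}
Consider a chain $(\delta_j)$ that starts in $\F_m$. For $k=m+j$,
$$\|a^{\ast n}\delta_j\|=t^{nm/2}\,w_{j+1}\cdots w_{j+n}=t^{nk/2}\beta_n\binom{n+j}j_r^{1/2}.$$
The binomial coefficient lies between $C^{-1}$ and $C(n+1)^j$. This follows from \eqref{binbound} if $|r|<1$, and is clear if $r=1$. Since $a^{\ast n}$ maps distinct chain vectors to orthogonal vectors, \eqref{growth} follows.

Next, we have
\begin{equation}
w_i\leq Cw_j\quad(i\leq j),\qquad\prod_{i=1}^p\frac{w_{j+2i}}{w_{j+2i+1}}\leq Ct^{-p/2}\quad(j,p\geq0).\label{weights}
\end{equation}
For $r=1$, this holds because $[j]_r$ is increasing. For $|r|<1$, it follows from $[j]_r=(1-r^j)/(1-r)$ and the convergence of $\prod_{j\geq1}(1\pm|r|^j)$. In particular, $s$ has norm at most $Ct^{m/2}w_{i+1}$ on the span of $\delta_0,\dots,\delta_i$. This gives the first inequality in \eqref{crude}.

On each chain, define
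$$G\delta_j=\frac{t^{-m/2}}{w_{j+1}}\sum_{p\geq0}(-1)^p\Big(\prod_{i=1}^p\frac{w_{j+2i}}{w_{j+2i+1}}\Big)\,\delta_{j+2p+1}.$$
Thus $G$ is a sum over $p$ of weighted shifts. By \eqref{weights} and $t>1$, it maps the closed span of $\{\delta_i\}_{i\geq j}$ into that of $\{\delta_i\}_{i\geq j+1}$, with norm at most $Ct^{-m/2}/w_{j+1}$. So $G$ is bounded, and the second inequality in \eqref{crude} holds. Finally, \eqref{chain} shows that $\langle G\delta,s\delta'\rangle=\langle\delta,\delta'\rangle$ for all chain vectors $\delta,\delta'$. Since $s$ is bounded on each $\F_k$, this identity extends to $\F_\fin$ and then to the domain of $\bar s$.
\end{proof}

\begin{prop}\label{propline}
Let $t>1$ and $-t<q\leq t$. If $T$ is bounded, $T\bar s\subseteq\bar sT$ and $T^\ast\bar s\subseteq\bar sT^\ast$, then $T$ commutes with every $P_n$.
\end{prop}
\begin{proof}
We may assume that $T\neq0$. Let $\delta\in\F_k$ and $\delta'\in\F_l$ be chain vectors. For every $i$, the vector $Ts^i\delta$ lies in the domain of $\bar s$, and $\bar sTs^i\delta=Ts^{i+1}\delta$. Hence, by Lemma~\ref{lemgrowth}, for all $n\geq1$,
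$$|\langle\delta',T\delta\rangle|=|\langle G^n\delta',Ts^n\delta\rangle|\leq\|T\|\,C^n\,(n+1)^{k/2}\,t^{n(k-l)/2}.$$
Letting $n\to\infty$ shows that $P_lTP_k=0$ whenever $l-k$ exceeds a constant that depends only on $q$ and $t$. In particular, $T$ preserves $\F_\fin$, and there is a largest integer $p$ for which $T_p=\sum_kP_{k+p}TP_k$ is nonzero.

Comparing the terms that raise the degree by $p+1$ in the identity $Ts=sT$ on $\F_\fin$, we get $T_pa^\ast=a^\ast T_p$. Choose $k$ and $\eta\in\F_k$ with $T_p\eta\neq0$. Then
$$\|a^{\ast n}T_p\eta\|=\|T_pa^{\ast n}\eta\|\leq\|T\|\,\|a^{\ast n}\eta\|.$$
By \eqref{growth}, this implies $t^{np/2}=O((n+1)^{k/2})$, so that $p\leq0$. Thus $P_lTP_k=0$ for $l>k$. The same holds for $T^\ast$, which completes the proof.
\end{proof}

\section{The $(q,t)$-Gaussian Algebras}
It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Definition/Theorem~\ref{thm2}]
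Let $T\in\Gamma_{q,t}(\K,\H)'$. We first show that $T$ commutes with every $P_n$. If $t>1$ and $q\neq-t$, this is Proposition~\ref{propline}. Otherwise $t<1$ or $q=-t$, and $\K$ contains a plane $\mathscr P$. Apply Lemma~\ref{lemdecomp} to $\mathscr P$. Its two field operators become direct sums of copies of the pairs
\begin{equation}
(t^{m/2}s_1,\ t^{m/2}s_2)\quad\text{on }\F_{q,t}(\R^2),\qquad m\geq0.\label{pairs}
\end{equation}
These pairs are bounded, and they are irreducible by Proposition~\ref{propplane}. They are mutually inequivalent, because the norms $t^{m/2}\|s_1\|$ are distinct. By Schur's lemma, $T$ preserves each summand of the decomposition and acts only on its second tensor factor. So $T$ commutes with every $P_n$ in this case too.

Consequently, $N$ is affiliated with $\Gamma_{q,t}(\K,\H)$. For $h\in\K$, the operator $T$ commutes with $a(h)P_{n+1}=P_ns(h)P_{n+1}$ and with its adjoint. Now apply Lemma~\ref{lemdecomp} to $\K$ itself. The operator $T$ preserves each $E_m$ and commutes with the creation operators over $\K$, so $T=\bigoplus_m1\otimes T|_{E_m}$. Conversely, a bounded operator of the form $\bigoplus_m1\otimes T_m$ preserves $\F_\fin$ and commutes there with each $s(h)$, $h\in\K$, and so does its adjoint. It therefore belongs to $\Gamma_{q,t}(\K,\H)'$. Taking commutants gives the result.
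\end{proof}

\begin{proof}[Proof of Definition/Theorem~\ref{thm1}]
For $\K=\H$, we have $E_0=\C\Omega$ and $E_m=0$ for $m\geq1$. Definition/Theorem~\ref{thm2} thus gives $\Gamma_{q,t}(\H)=\B(\F_{q,t}(\H))$ in all the stated cases.

In the remaining cases, the vacuum state is a trace on $\Gamma_{q,t}(\H)$. For $t=1$ this is well known \cite{BKS}, the values $q=1$ and $q=-1$ giving the classical Gaussian and Clifford algebras. If $\dim\H=1$ and either $t<1$ or $q=-t$, the algebra is generated by one bounded self-adjoint operator and is abelian. Since $\dim\F_{q,t}(\H)\geq2$, the vacuum state is not a trace on $\B(\F_{q,t}(\H))$, so the two algebras differ.
\end{proof}

\begin{proof}[Proof of Definition/Theorem~\ref{thm3}]
Choose a plane $\mathscr P\subseteq\K$, and let $I$ be the set of those $m$ for which the $m$-th summand in Lemma~\ref{lemdecomp}, applied to $\mathscr P$, is nonzero. Discarding multiplicities identifies $\mathscr A_{q,t}(\mathscr P,\H)$ with the $C^\ast$-algebra generated by
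$$\bigoplus_{m\in I}t^{m/2}s_i\quad\text{on}\quad\bigoplus_{m\in I}\F_{q,t}(\R^2),\qquad i=1,2.$$
These two operators are compact, and the pairs \eqref{pairs} are irreducible and mutually inequivalent. By the structure theorem for $C^\ast$-algebras of compact operators \cite[Section~1.4]{Arveson}, the algebra they generate consists of all block-diagonal compact operators. In this picture $P_n$ is block-diagonal and of finite rank. Hence $P_n\in\mathscr A_{q,t}(\K,\H)$ for all $n$.

For $h\in\K$, the series
$$a(h)=\sum_{n\geq0}P_n\,s(h)\,P_{n+1}$$
converges in norm by \eqref{levelbound}. So $a(h)\in\mathscr A_{q,t}(\K,\H)$, which proves the first assertion. For $\K=\H$, the algebra contains the projection $P_0$ onto the cyclic vector $\Omega$, and therefore all compact operators. If $\dim\H<\infty$, its generators are compact by \eqref{levelbound}. If $\dim\H=\infty$, it contains the non-compact operator $P_1$.
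\end{proof}

\begin{remark}
The only point of the cone $|q|\leq t$ not treated above is $q=t=0$. There the Fock space reduces to $\C\Omega\oplus\H_\C$, and $s(e_1)^2s(e_2)^2=P_0$ for orthonormal $e_1,e_2$. So the fields again generate all bounded operators when $\dim\H\geq2$.
\end{remark}

\end{document}
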